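\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\re}{Re}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[Exceptional Bohnenblust--Hille ratios]
{The Sharp Probability of an Exceptional Bohnenblust--Hille Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

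\begin{abstract}
Choose the coefficients of a complex $m$-homogeneous polynomial uniformly from
the Euclidean sphere of a prescribed monomial support. Pellegrino and Teixeira
proved that its Bohnenblust--Hille ratio exceeds $1$ with probability
$O(m^{-2}\log m)$, uniformly in the dimension and the support. We show that the
largest possible probability is $(\kappa+o(1))(\log m/m)^{12}$, where $\kappa$
is an explicit integral. In large degree the maximum is attained exactly by
the five-term arithmetic progressions. Among supports with a fixed number
$N\ge4$ of monomials, the largest probability is $m^{-\sqrt2N+O(1)}$, and we
compute the exact exponent for progressions of every such length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bohnenblust and Hille \cite{BH} proved that the $\ell_{2m/(m+1)}$-norm of the
coefficients of a complex $m$-homogeneous polynomial is at most $D_m$ times its
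supremum on the polydisc, with $D_m$ independent of the number of variables.
Upper bounds for the best constant have improved from exponential \cite{DFOOS}
to subexponential \cite{BPS} and then to polynomial \cite{PTgrowth}. The last
of these papers also shows that $\liminf D_m\ge2$.

For most polynomials the constant $1$ is enough. Pellegrino and Teixeira
\cite[Theorem~A]{PT} proved that, on any prescribed support, the coefficient
directions which need a larger constant have spherical measure at most
$Cm^{-2}\log m$. In \cite{PTrigid} they showed that, for a fixed number of
monomials and large degree, such directions exist exactly when the support
contains a three-term arithmetic progression. They also showed that these
directions lie close to a monomial at the center of such a progression.

Here we find the exact asymptotic size of the largest exceptional set. The
exponent is $12$ in place of $2$, and the extremal supports have five elements.

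Let $m\ge2$, $q_m:=2m/(m+1)$ and
$\mathcal M_{m,n}:=\{\alpha\in\mathbb N_0^n:|\alpha|=m\}$. For a nonempty
$\Lambda\subseteq\mathcal M_{m,n}$ and $0\ne a\in\CC^\Lambda$, put
\[
 P_a(z):=\sum_{\alpha\in\Lambda}a_\alpha z^\alpha,\qquad
 R_m(a):=\frac{\|a\|_{q_m}}{\|P_a\|_\infty},
\]
where the supremum is over $\TT^n$. Let $\mu_\Lambda$ be normalized surface
measure on the Euclidean unit sphere of $\CC^\Lambda$, and set
\[
 p_m(\Lambda):=\mu_\Lambda\{a:R_m(a)>1\}.
\]
An \emph{$N$-term progression} is a support
$\{\alpha+j\gamma:0\le j<N\}$ with $\gamma\ne0$. These exist when $n\ge2$ and
$m\ge N-1$. Since $z^\gamma$ takes every value in $\TT$, all of them have the
same $p_m$. For $y\in\CC^d$ write
\[
 M(y):=\max_{z\in\TT}\,2\re\sum_{j=1}^dy_jz^j .
\]

\begin{mainthm}\label{thm:A}
As $m\to\infty$,
\[
 \sup_{n\ge1}\ \sup_{\varnothing\ne\Lambda\subseteq\mathcal M_{m,n}}p_m(\Lambda)
 =(\kappa+o(1))\Bigl(\frac{\log m}{m}\Bigr)^{12},
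 \qquad
 \kappa:=\frac{3\cdot2^{24}}{\pi^4}\int_{\{y\in\CC^4:\,M(y)\le1\}}|y_4|^4\,dy .
\]
If $\Lambda$ is not a five-term progression, then
$p_m(\Lambda)\le Cm^{-12.05}$ with an absolute constant $C$. In particular, for
all large $m$ the supremum is attained exactly by the five-term progressions.
\end{mainthm}

Summing over $m$ gives the sharp rate in the almost sure statement of
\cite[Theorem~A]{PT}. If one polynomial is drawn independently in each degree,
the largest probability that $R_m>1$ for some $m\ge m_0$ is asymptotic to
$\frac{\kappa}{11}(\log m_0)^{12}m_0^{-11}$.

The second theorem describes the dependence on the number of monomials. Put
\[
 \ell_N:=\sqrt{2N(N-1)}-\frac12,\qquad
 t_N:=\min_{L\in\{3,\ldots,N-1\}}\frac{\lfloor N^2/2\rfloor+L(L-1)}{L-2}
 \quad(N\ge4).
\]

\begin{mainthm}\label{thm:B}
Let $\Lambda\subseteq\mathcal M_{m,n}$ have $N\ge2$ elements.
\begin{enumerate}
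\item For all $m$ and $n$,\quad
$p_m(\Lambda)\le e\sqrt N\,N^{1/m}\,(N^{1/m}-1)^{N-1}$.
\item For every $\tau<\ell_N$,\quad $p_m(\Lambda)\le C_{N,\tau}\,m^{-\tau}$.
\item If $N\ge4$ and $\Lambda$ is a progression, then for all large $m$
\[
 C_N^{-1}\Bigl(\frac{\log m}m\Bigr)^{t_N}\le p_m(\Lambda)
 \le C_N\Bigl(\frac{\log m}m\Bigr)^{t_N}\log m .
\]
\end{enumerate}
\end{mainthm}

We have $t_4=14$, $t_5=12$, $t_6=38/3$ and $t_N=\sqrt2N+3+o(1)$, while
$\ell_N=\sqrt2N+O(1)$. So for fixed $N\ge4$ and large $m$ the largest
probability is $m^{-\sqrt2N+O(1)}$, with an absolute $O(1)$. We do not
determine this bounded term for $N\ge6$. Progressions are not always extremal
for their size: Section~\ref{sec:six} gives a six-term counterexample.

The proof of Theorem~\ref{thm:A} has three parts. Supports with $N\ge14$ are
handled by the Brascamp--Lieb inequality. We use the frame of
\cite[Lemma~3.4]{PT}, but with a growing exponential weight. For smaller $N$
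the problem becomes local. It concerns the volume of the set where the
nonconstant Fourier coefficients of $|P_a|^2$ are small. We bound this volume
by degenerating an arbitrary support to ordinary multiplication of polynomials
and applying the semicontinuity theorem of Demailly and Koll\'ar. For $N\le9$
we also need explicit \L ojasiewicz exponents. Finally, on a five-term
progression the volume is computed from the factorizations of $1+y_4z^4$.

\section{Notation and preliminaries}

Throughout, $N:=|\Lambda|$ and $\eta:=(\log m)/m$. We write $|\cdot|$ for the
Euclidean norm and $\vol$ for Lebesgue measure. By H\"older's inequality,
\begin{equation}\label{eq:holder}
 R_m(a)>1\quad\Longrightarrow\quad\|P_a\|_\infty^2<N^{1/m}\|a\|_2^2 .
\end{equation}
The function $\|P_a\|_\infty^2-|P_a|^2$ is nonnegative, so its mean dominates
its Fourier coefficients. As in \cite[Lemma~3.8]{PT}, this gives
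\begin{equation}\label{eq:positive}
 \Bigl|\sum_{\alpha-\alpha'=\beta}a_\alpha\overline{a_{\alpha'}}\Bigr|
 \le\|P_a\|_\infty^2-\|a\|_2^2\qquad(\beta\ne0).
\end{equation}
The same argument gives $\max_j|y_j|\le M(y)$, so $M(y)\asymp|y|$ for fixed $d$.

For a nonzero polynomial map $F:\CC^k\to\CC^l$ with $F(0)=0$, the log canonical
threshold $\lct(F)$ is the supremum of those $\tau$ for which $|F|^{-2\tau}$ is
integrable near $0$. We use the following known results.

\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item \emph{Geometric Brascamp--Lieb inequality}
\cite[Proposition~2.8]{BCCT}. Let $B_j$ be linear maps between Euclidean spaces
with $B_jB_j^*=I$ and $\sum\gamma_jB_j^*B_j=I$, where $\gamma_j>0$. Then
$\int\prod(f_j\circ B_j)^{\gamma_j}\le\prod(\int f_j)^{\gamma_j}$ for
integrable $f_j\ge0$.

\item \emph{Sudakov's inequality and concentration}
\cite[Chapters~5 and~13]{BLM}. Let $X_1,\ldots,X_J$ be jointly Gaussian and
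centered, with variance $1$ and correlations at most $1/2$. Then
$\E\max X_i\ge C^{-1}\sqrt{\log J}$ and
$\Prob\{\max X_i\le\E\max X_i-t\}\le e^{-t^2/2}$ for $t>0$.

\item \emph{Semicontinuity} \cite[Main Theorem~0.2]{DK}. If
$\log|F_\varepsilon|\to\log|F_0|$ in $L^1_{\rm loc}$ as $\varepsilon\to0$, then
$\liminf\lct(F_\varepsilon)\ge\lct(F_0)$.

\item \emph{Real and complex thresholds} (compare \cite{Saito}). If
$\tau<\lct(F)$, then $|F|^{-\tau}$ is integrable near $0$ in $\RR^k$.

\item \emph{Curve selection} \cite[Proposition~8.1.13]{BCR}. If $0$ lies in the
closure of a semialgebraic set $X$, there is a real-analytic arc with $x(0)=0$
and $x(t)\in X$ for small $t>0$.
\end{enumerate}

We recall the reason for (T4). Split the coefficients of $F$ into real and
imaginary parts. This preserves $|F|$ on $\RR^k$ and cannot lower the
threshold, so we may assume that $F$ is real. Take a log resolution over $\RR$.
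Near a real point, the two integrands become, up to bounded factors,
$\prod|u_i|^{k_i-\tau a_i}$ in real coordinates and its square in complex
coordinates. Each is integrable exactly when $k_i-\tau a_i>-1$ for all $i$.

\section{Coefficient-sphere estimates}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:BL}
For $\theta\in\RR$ and $b>0$,
\begin{equation}\label{eq:BL}
 \int_{\{\|P_a\|_\infty^2\le bN\}}e^{\theta\|a\|_2^2}\,da
 \le\Bigl(\pi\int_0^be^{\theta t}\,dt\Bigr)^N.
\end{equation}
Consequently, for every $\delta>0$,
\begin{equation}\label{eq:flat}
 \mu_\Lambda\{\|P_a\|_\infty^2\le1+\delta\}
 \le e\sqrt N\,(1+\delta)\,\delta^{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ run over the $n$-tuples of $(m+1)$st roots of unity. Put
$B_za:=N^{-1/2}P_a(z)$ and $\gamma:=N(m+1)^{-n}$. Then $B_zB_z^*=I$, and
orthogonality of characters gives $\gamma\sum_zB_z^*B_z=I$. Apply (T1) with
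every $f_z(w)$ equal to $e^{\theta|w|^2}\mathbf 1_{\{|w|^2\le b\}}$. On the
domain in \eqref{eq:BL}, the product $\prod f_z(B_za)^\gamma$ equals
$e^{\theta\|a\|_2^2}$. The weights sum to $N$, so \eqref{eq:BL} follows.

Let $p$ be the left side of \eqref{eq:flat}. Take $b=1$,
$\theta=(1+\delta)/\delta$ and $t_0=N/(1+\delta)$. Polar coordinates in
\eqref{eq:BL} give
\[
 p\,\frac{\pi^N}{(N-1)!}\int_0^{t_0}e^{\theta t}t^{N-1}\,dt
 \le\Bigl(\frac{\pi e^\theta}{\theta}\Bigr)^N.
\]
On $[0,t_0]$ we have $(e^{\theta t}t^N)'\le(N+\theta t_0)e^{\theta t}t^{N-1}$.
So the integral is at least $e^{\theta t_0}t_0^N/(N+\theta t_0)$. Since
$\theta t_0=N/\delta$ and $\theta N-\theta t_0=N$, we obtain
\[
 p\le N!\,(e/N)^N(1+1/\delta)\,\delta^N .
\]
Now use $N!\le e\sqrt N(N/e)^N$.
\end{proof}

\begin{proposition}\label{prop:large}
If $N\ge14$, then $p_m(\Lambda)\le Cm^{-13}$ with an absolute constant $C$.
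\end{proposition}

\begin{proof}
Put $T:=N^{1/m}$. If $T\le3/2$, then $T-1\le\min\{1/2,\,2(\log N)/m\}$. By
\eqref{eq:holder} and \eqref{eq:flat},
\[
 p_m(\Lambda)\le5\sqrt N\,2^{14-N}\Bigl(\frac{2\log N}{m}\Bigr)^{13}\le Cm^{-13}.
\]

For $T>3/2$ we follow \cite[Section~3]{PT}. Let $g$ be a standard complex
Gaussian vector in $\CC^\Lambda$. Its direction is uniform and is independent
of the event $\|g\|_2^2\le2N$, which has probability at least $1/2$. Hence
\[
 p_m(\Lambda)\le2\,\Prob\{\|P_g\|_\infty^2\le2TN\}.
\]
If $T\le16$, then \eqref{eq:BL} with $\theta=-1$ bounds this by
$2(1-e^{-32})^N$. This suffices because $N>(3/2)^m$.

If $T>16$, put $k:=\lfloor T/8\rfloor$ and $Q:=\sum_{\alpha\in\Lambda}z^\alpha$.
A monomial of degree $mk$ is an ordered product of $k$ monomials in at most
$k^{mk}$ ways. Thus $\int_{\TT^n}|Q|^{2k}\le k^{mk}N^k$, and the set
$\{|Q|>N/2\}$ has Haar measure at most $(4k^m/N)^k\le4^{-mk}$. A greedy choice
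gives $4^{mk}$ points $z_i\in\TT^n$ with $|Q(z_i\overline{z_j})|\le N/2$ for
$i\ne j$. By (T2), the variables $X_i:=\sqrt{2/N}\re P_g(z_i)$ satisfy
$\E\max X_i\ge C^{-1}\sqrt{mT}$. On the event above, $\max X_i\le2\sqrt T$. For
large $m$ this has probability at most $e^{-m/C}$, again by (T2).
\end{proof}

\subsection{Localization near a monomial}

From now on $N\ge2$ is fixed, $d:=N-1$, and $m$ is large. Constants may depend
on $N$.

For $\alpha\in\Lambda$, consider the vectors $a=(1,x)$ with $a_\alpha=1$ and
$x\in\CC^d$. Let $E_\alpha$ be the set of $x$ in the closed unit polydisc for
which $R_m(a)>1$. Splitting the sphere according to the largest coordinate
gives
\begin{equation}\label{eq:charts}
 p_m(\Lambda)=\frac{d!}{\pi^d}\sum_{\alpha\in\Lambda}
 \int_{E_\alpha}\frac{dx}{(1+|x|^2)^{N}} .
\end{equation}

Fix $\alpha$ and write $E:=E_\alpha$. Choose a homomorphism $\ZZ^n\to\ZZ$ that
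is injective on $\Lambda-\Lambda$, and let $\Gamma\subset\ZZ$ be the image of
$\Lambda-\alpha$. Index the coordinates by $\Gamma$, with $x_0=1$, and put
\[
 c_\beta(x):=\sum_{\lambda-\lambda'=\beta}x_\lambda\overline{x_{\lambda'}},
 \qquad\cc(x):=(c_\beta(x))_{\beta>0},\qquad
 s:=|\{\lambda>0:\pm\lambda\in\Gamma\}|.
\]
The $c_\beta$ and their conjugates are the nonconstant Fourier coefficients of
$|P_a|^2$. So \eqref{eq:positive} and the triangle inequality give
\begin{equation}\label{eq:defect}
 |\cc(x)|\asymp\|P_a\|_\infty^2-\|a\|_2^2 .
\end{equation}
The set $\Gamma$ is a progression exactly when $\Lambda$ is. Up to relabeling,
only finitely many maps $\cc$ occur for a given $N$, and we fix one set
$\Gamma$ for each. \emph{Constants and neighborhoods that depend on $\Gamma$
are therefore uniform in $m$, $n$ and $\Lambda$.}

Put $E':=\{x\in E:|x|\ge m^{-7}\}$. Then
\begin{equation}\label{eq:tiny}
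 \vol(E\setminus E')\le Cm^{-14d}.
\end{equation}
Part (i) of the next lemma is a qualitative form of \cite[Lemma~2.3]{PTrigid}.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item The set $E$ shrinks to the origin as $m\to\infty$.
\item If $m^{-7}\le|x|\le1$, then
\begin{equation}\label{eq:excess}
 \|a\|_{q_m}^2-\|a\|_2^2=\frac{|x|^2}{m}\bigl(\log|x|^{-2}+O(1)\bigr).
\end{equation}
In particular, $|\cc(x)|\le C\eta|x|^2$ on $E'$.
\item For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for large
$m$, the set $E$ contains every $x$ with $m^{-7}\le|x|\le m^{-\varepsilon}$ and
$|\cc(x)|\le c_\varepsilon\eta|x|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:holder} and \eqref{eq:defect}, $|\cc|\le C/m$ on $E$. If $x\ne0$,
the largest and smallest $\lambda$ with $x_\lambda\ne0$ produce a nonzero
$c_\beta$. Compactness gives (i).

Put $r:=|x|$ and $q:=q_m$. Since $2-q=2/(m+1)$,
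\[
 \|x\|_q^q=r^2\exp\Bigl(\frac{\log r^{-2}+O(1)}{m+1}\Bigr)
 =r^2+\frac{r^2}m\bigl(\log r^{-2}+O(1)\bigr).
\]
Raising $1+\|x\|_q^q$ to the power $2/q=1+1/m$ changes it by $O(r^2/m)$. This
proves \eqref{eq:excess}. The other assertions follow by comparing
\eqref{eq:defect} with \eqref{eq:excess}.
\end{proof}

\section{Volume estimates}

\subsection{Multiplication of polynomials}

Let $k,l\ge0$ and $K:=k+l\ge1$. For $w=(u,v)\in\CC^k\times\CC^l$, define
$b=b(w)\in\CC^K$ by
\[
 A:=1+\sum_{j=1}^ku_jz^j,\qquad B:=1+\sum_{j=1}^lv_jz^j,\qquad
 AB=1+\sum_{j=1}^Kb_jz^j .
\]
Put
\[
 \langle w\rangle:=\max_j\{|u_j|^{1/j},|v_j|^{1/j}\},\qquad
 W:=k(k+1)+l(l+1).
\]
The dilation $\Delta_\rho w:=(\rho^ju_j,\rho^jv_j)_j$ multiplies
$\langle w\rangle$ by $\rho$, $b_j$ by $\rho^j$, and volume by $\rho^W$. Since
$b$ vanishes only at $0$, we have $\langle w\rangle\asymp\max_j|b_j|^{1/j}$.

\begin{lemma}\label{lem:mult}
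\leavevmode
\begin{enumerate}
\item If $w\ne0$ and $L$ is the least index with $b_L(w)\ne0$, then
$(b_1,\ldots,b_L)$ is a submersion at $w$.
\item For $0<\rho\le1$ and $\delta>0$, the set
$\{\rho/2\le\langle w\rangle\le\rho,\ |b|\le\delta\}$ is empty unless
$\rho^K\le C\delta$. Its volume is at most
\[
 C\rho^W\prod_{j=1}^K\min\{1,\delta\rho^{-j}\}^2 .
\]
\item $\lct(b)\ge\sqrt W-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the monic polynomials $A^*:=z^kA(1/z)$ and $B^*:=z^lB(1/z)$. The
differential of $b$ is the Sylvester map
\begin{equation}\label{eq:sylvester}
 (\dot A,\dot B)\longmapsto\dot AB^*+A^*\dot B,\qquad
 \deg\dot A<k,\quad\deg\dot B<l .
\end{equation}
If $G:=\gcd(A^*,B^*)$, its image consists of all multiples of $G$ of degree
less than $K$. This image projects onto the top $K-\deg G$ coefficients. Now
$K-\deg G$ is at least the number of distinct roots of $A^*B^*$. These roots
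are not all zero, and by Newton's identities their first $L-1$ power sums
vanish. The Vandermonde determinant then shows that there are at least $L$
distinct nonzero roots. Hence $K-\deg G\ge L$.

(ii) Apply $\Delta_{1/\rho}$. The image lies in the compact shell
$1/2\le\langle w\rangle\le1$ and satisfies
$|b_j|\le\varepsilon_j:=\delta\rho^{-j}$. These numbers are nondecreasing in
$j$. By (i), the shell has a finite cover by bounded coordinate patches. On
each patch, for some $L$, the functions $b_1,\ldots,b_L$ are among the
coordinates and $|b_L|\ge1/C$. A patch meets our set only if
$\varepsilon_j\ge1/C$ for all $j\ge L$. In that case $\rho^K\le C\delta$, and
the intersection has volume at most
\[
 C\prod_{j<L}\min\{1,\varepsilon_j\}^2\le C'\prod_{j\le K}\min\{1,\varepsilon_j\}^2 .
\]

(iii) Let $\delta$ be small and write $\rho=\delta^{1/L}$ with $L>0$ real. A
nonempty shell has $L\le K+1$. Then $\sum_{j\le K}(L-j)_+\ge L(L-1)/2$, because
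the left side interpolates the convex right side linearly between integers. By
(ii), the shell has volume at most
\[
 C\delta^{W/L+L-1}\le C\delta^{2\sqrt W-1}.
\]
There are $O(\log(1/\delta))$ dyadic shells with $\rho\ge\delta$, and the
remaining region has volume $O(\delta^W)$. Thus
$\vol\{|b|\le\delta\}\le C\delta^{2\sqrt W-1}\log(1/\delta)$, which proves (iii).
\end{proof}

\subsection{Arbitrary supports}

\begin{lemma}\label{lem:volume}
Let $\tau<\ell_N$. There is $\rho_0>0$ such that, for $\rho\le\rho_0$ and
$0<\delta\le1$,
\begin{align}
 \vol\{|x|\le\rho,\ |\cc(x)|\le\delta\}&\le C\delta^{2(d-s)}\rho^{2s},
 \label{eq:linear}\\
 \vol\{|x|\le\rho,\ |\cc(x)|\le\delta\}&\le C_\tau\delta^\tau.
 \label{eq:lct}
\end{align}
\end{lemma}

\begin{proof}
There are $d-s$ positive integers $\beta$ in $\Gamma\cup(-\Gamma)$. For each,
$c_\beta=x_\beta+\overline{x_{-\beta}}+O(|x|^2)$, with absent coordinates read
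as zero. These $c_\beta$, together with the $s$ coordinates $x_\lambda$ for
which $\lambda>0$ and $\pm\lambda\in\Gamma$, form a real-analytic coordinate
system near $0$. This gives \eqref{eq:linear}.

Write $\Gamma=\{0,\lambda_1,\ldots,\lambda_d\}$. For $\varepsilon\in\RR$ and
$u\in\CC^d$, let $f_{\varepsilon,u}$ be the solution of
\[
 \partial_t\prod_{j=1}^d(\partial_t-\varepsilon\lambda_j)f=0,\qquad
 f(t)=1+u_1t+\cdots+u_dt^d+O(t^{d+1}).
\]
Let $F_\varepsilon(u,v)\in\CC^{2d}$ list the Taylor coefficients of orders
$1,\ldots,2d$ of $f_{\varepsilon,u}f_{-\varepsilon,v}$. It is polynomial in
$(\varepsilon,u,v)$ and vanishes at $u=v=0$. Moreover, $F_0$ is the map $b$
with $k=l=d$, for which $W=2N(N-1)$. Hence $\lct(F_0)\ge\ell_N$ by
Lemma~\ref{lem:mult}(iii).

The plurisubharmonic functions $\log|F_\varepsilon|$ are locally uniformly
bounded above and converge pointwise to $\log|F_0|$. So they converge in
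$L^1_{\rm loc}$. By (T3), we can fix $\varepsilon\ne0$ with
$\lct(F_\varepsilon)>\tau$.

For this $\varepsilon$ and small $x,y\in\CC^d$, define $u(x)$ and $v(y)$ by
\[
 f_{\varepsilon,u(x)}(t)=\frac{\sum_{\lambda\in\Gamma}x_\lambda e^{\varepsilon\lambda t}}
 {\sum_{\lambda\in\Gamma}x_\lambda},\qquad
 f_{-\varepsilon,v(y)}(t)=\frac{\sum_{\lambda\in\Gamma}y_\lambda e^{-\varepsilon\lambda t}}
 {\sum_{\lambda\in\Gamma}y_\lambda},\qquad x_0=y_0=1 .
\]
The derivative of $u$ at $0$ is the invertible Vandermonde matrix
$((\varepsilon\lambda_j)^i/i!)_{1\le i,j\le d}$, and likewise for $v$. So
$(x,y)\mapsto(u,v)$ is locally biholomorphic. Put
\[
 \Phi(x,y):=\Bigl(\sum_{\lambda-\lambda'=\beta}x_\lambda y_{\lambda'}\Bigr)_{\beta\ne0}.
\]
The product of the two numerators is a constant plus
$\sum_{\beta\ne0}\Phi_\beta e^{\varepsilon\beta t}$. Therefore
$|F_\varepsilon(u(x),v(y))|\le C|\Phi(x,y)|$ near $0$, and $\lct(\Phi)>\tau$.

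Finally, substitute $x=\xi+i\xi'$ and $y=\xi-i\xi'$. For real $\xi,\xi'$ we
have $|\Phi|=\sqrt2\,|\cc(x)|$. By (T4), $|\cc|^{-\tau}$ is integrable near
$0$. Markov's inequality gives \eqref{eq:lct}.
\end{proof}

\section{Supports with at most nine monomials}

We now bound the order to which $\cc$ can vanish at the origin. The first
lemma concerns finite formal sums $\sum a_\theta z^\theta$ with real exponents.

\begin{lemma}\label{lem:words}
Let $A$ and $B$ be such sums with constant term $1$ and all other exponents in
$[1,h)$. Assume that the exponent $1$ occurs in at least one of them, and that
$AB$ has no term with exponent in $(0,h)$. Let $\nu$ be the total number of
nonconstant terms of $A$ and $B$. Let $s'$ be the number of positive exponents
that occur in both.

Then the coefficients of $z$ in $A$ and $B$ are opposite, and for $\nu\le8$ the
number $h$ is at most the entry in the following table:
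\[
\begin{array}{c|ccccccc}
 \nu&2&3&4&5&6&7&8\\\hline
 s'=1&2&3&4&6&10&16&32\\
 s'\ge2&&&4&5&7&12&32
\end{array}
\]
Moreover, if $\nu\le4$ and $h>2$, all exponents are integers. If in addition
$s'=2$, the positive exponents are $1$ and $2$.
\end{lemma}

\begin{proof}
The first assertion is clear. After rescaling $z$, we have $A=1+z+\cdots$ and
$B=1-z+\cdots$. List the positive exponents as $1=\theta_1<\cdots<\theta_k$.
Label each one S if it is shared by $A$ and $B$, and U otherwise. This gives a
word beginning with S.

Let $A_j,B_j$ be the truncations to exponents at most $\theta_j$, and let $g_j$
be the least positive exponent in $A_jB_j$. Then $h\le g_k$, and three rules
hold.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item $\theta_{j+1}\le g_j$, with equality if $\theta_{j+1}$ has label U.
\item $g_j\le2\theta_j$. If $\theta_j$ has label U, then
$g_j\le\theta_j+\theta_{j-1}$.
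\item If $g_j-1<\theta_{j+1}<g_j$, then $g_{j+1}\le g_j$.
\end{enumerate}
Rule (R1) holds because $AB$ and $A_jB_j$ agree below $\theta_{j+1}$, and a
single new term cannot cancel itself. Rule (R2) follows by multiplying the
highest terms. For (R3), the new terms change the product only at
$\theta_{j+1}$ and at exponents at least $\theta_{j+1}+1$.

We go through all words with $\nu\le6$. Each bound also applies when the word
is an initial segment of a longer one.

\smallskip
\noindent\textbf{Words beginning with SU.}
We have $g_1=2$. After interchanging $A$ and $B$ and rescaling if necessary,
$A_2=1+z+z^2$ and $B_2=1-z$. Thus $A_2B_2=1-z^3$ and $g_2=3$.
\begin{itemize}[leftmargin=1.5em]
\item SUU. The product is $1-z^4$ or $1+z^4+z^5$, so $g_3=4$.
\item SUUU. The product is $1-z^5$, $1+z^5+z^6+z^7$, $1+2z^5-z^7$ or $1-z^6$.
So $g_4\le6$.
\item SUUUU. By (R2), $g_5\le6+4=10$.
\item SUUS. If $\theta_4<4$, then $g_4\le4$ by (R3). Otherwise exactly one pair
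of terms contributes to $z^7$, so $g_4\le7$.
\item SUS. If $\theta_3<3$, then $g_3\le3$ by (R3). Otherwise the new terms are
$az^3$ and $bz^3$, with $a+b=1$ and $ab\ne0$. The product is
$1+(b-a)z^4+bz^5+abz^6$, so $g_3\le5$.
\item SUSU. If $\theta_4\le4$, then $g_4\le7$ by (R2). Otherwise $a=b=1/2$ and
the new term is $-z^5/2$. The coefficient of $z^6$ becomes
$\frac14\pm\frac12$, so $g_4\le6$.
\end{itemize}

\noindent\textbf{Words beginning with SS.}
If $\theta_2<2$, then $g_2\le2$ by (R3). Otherwise the new terms are $az^2$ and
$bz^2$, with $a+b=1$ and $ab\ne0$. The product is $1+(b-a)z^3+abz^4$. So
$g_2=3$, or else $a=b=1/2$ and $g_2=4$.
\begin{itemize}[leftmargin=1.5em]
\item SSU. If $\theta_3\le3$, then $g_3\le5$ by (R2). Otherwise $\theta_3=4$,
and exactly one pair of terms contributes to $z^5$. Again $g_3\le5$.
\item SSUU. If $\theta_4\le4$, then $\theta_3\le3$ and $g_4\le7$ by (R2).
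Otherwise the exponents are $1,2,3,5$ or $1,2,4,5$. Exactly one pair of terms
contributes to $z^7$, so $g_4\le7$.
\item SSS. If $\theta_3<4$, then $g_3\le6$ by (R2) or (R3). If $\theta_3=4$,
then $a=b=1/2$ and the two new coefficients sum to $-1/4$. The coefficient of
$z^6$ is then $-1/8$, so $g_3\le6$.
\end{itemize}
This proves the table for $\nu\le6$, and also the last assertions of the lemma.

Let $\nu=7$. If the last letter is S, then $\theta_k\le6$ and $g_k\le12$. If
the word is SUUUUU, then $g_k\le10+6$. In all other cases the word is SSS,
SSUU, SUSU or SUUS followed by U. Then $\theta_k\le7$ and $\theta_{k-1}\le5$,
so $g_k\le12$. Finally, if $\nu=8$, then $\theta_k\le16$ and $g_k\le32$.
\end{proof}

\begin{lemma}\label{lem:loj}
Let $d\le8$, and assume that $\Gamma$ is not of the form $\{0,\pm p,\pm2p\}$.
Then $|\cc(x)|\ge C^{-1}|x|^L$ near $0$. Here $L=2$ if $s=0$ or $d\le2$, and
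otherwise $L$ is given by
\[
\begin{array}{c|cccccc}
 d&3&4&5&6&7&8\\\hline
 s=1&3&4&6&10&16&32\\
 s\ge2&&3&5&7&12&32
\end{array}
\]
\end{lemma}

\begin{proof}
The nonzero points that minimize $|\cc|$ on their sphere about the origin form
a semialgebraic set. By (T5), there is an arc $x(t)$ in this set tending to
$0$. After replacing $t$ by a power of $t$, we may assume that $|x(t)|\asymp t$.
Then $|\cc(x(t))|\asymp t^{L_*}$ for some finite $L_*$, and it suffices to prove
$L_*\le L$. We may assume $L_*>1$. Write
\[
 x_\lambda(t)=(\xi_\lambda+o(1))\,t^{\omega_\lambda},\qquad\xi_\lambda\ne0,
\]
with $\omega_\lambda=\infty$ if $x_\lambda(t)$ vanishes identically. Thus
$\omega_0=0$ and $\min_{\lambda\ne0}\omega_\lambda=1$.

\smallskip
\noindent\textbf{Step 1: decomposition into layers.}
Put $V_0:=L_*$. Given $V_{i-1}>1$, consider the $\lambda\ne0$ with
$\omega_\lambda<V_{i-1}$. Let $\sigma_i$ be the minimum of
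$\omega_\lambda/|\lambda|$ among them, and let $\Gamma_i$ be the set of those
that attain it. Put $V_i:=\min_{\Gamma_i}\omega_\lambda$ and
$h_i:=V_{i-1}/V_i$. The process stops when $V_J=1$. The layers $\Gamma_i$ are
disjoint, $\sigma_1<\cdots<\sigma_J$, and $L_*=h_1\cdots h_J$. Define
\[
 A_i:=1+\sum_{\lambda\in\Gamma_i,\ \lambda>0}\xi_\lambda z^{\omega_\lambda/V_i},
 \qquad
 B_i:=1+\sum_{\lambda\in\Gamma_i,\ \lambda<0}\overline{\xi_\lambda}\,z^{\omega_\lambda/V_i}.
\]
We claim that $(A_i,B_i,h_i)$ satisfies the hypotheses of
Lemma~\ref{lem:words}.

Deleting the coordinates with $\omega_\lambda\ge V_{i-1}$ changes $\cc$ by
$O(t^{V_{i-1}})$, so the truncated $\cc$ is still $O(t^{V_{i-1}})$. If two
remaining indices satisfy $\lambda-\lambda'=\beta>0$, then
\[
 \omega_\lambda+\omega_{\lambda'}\ge\sigma_i(|\lambda|+|\lambda'|)\ge\sigma_i\beta .
\]
Equality holds throughout exactly when $\lambda\ge0\ge\lambda'$ and both lie in
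$\Gamma_i\cup\{0\}$. So the coefficient of $z^{\sigma_i\beta/V_i}$ in $A_iB_i$
is the limit of $t^{-\sigma_i\beta}$ times the truncated $c_\beta$. It vanishes
when $\sigma_i\beta<V_{i-1}$, which proves the claim.

In particular, $\Gamma_i$ contains a pair $\pm p_i$ with $p_i>0$ and
\begin{equation}\label{eq:pair}
 \omega_{\pm p_i}=\sigma_ip_i=V_i,\qquad\overline{\xi_{-p_i}}=-\xi_{p_i}.
\end{equation}
Hence $1\le J\le s$, which settles the case $s=0$. The sizes
$\nu_i:=|\Gamma_i|$ are at least $2$ and have sum at most $d$.

\smallskip
\noindent\textbf{Step 2: one layer.}
Suppose $J=1$. If $\nu_1<d$, the bound follows from Lemma~\ref{lem:words}. If
$\nu_1=d$, then $s'=s$, and the same lemma applies. For $d=4$ and $s=2$, its
last assertion shows that $h_1>2$ would force $\Gamma=\{0,\pm p,\pm2p\}$.

\smallskip
\noindent\textbf{Step 3: several layers.}
Suppose $J\ge2$, so that $s\ge2$. Multiplying the bounds of
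Lemma~\ref{lem:words} gives $L_*\le12$ for $d=7$ and $L_*\le20$ for $d=8$.

Let $d\le6$. Then $h_i\le\nu_i\le4$. If $\sum\nu_i<d$, we get $L_*\le4$ for
$d=5$ and $L_*\le6$ for $d=6$, and $d=4$ is impossible. If $h_1\le2$ and
$\nu_1=4$, then $d=6$ and $L_*\le4$. So we may assume that the layers exhaust
$\Gamma\setminus\{0\}$ and that $\nu_1\le3$ or $h_1>2$. In either case the
exponents of $A_1$ and $B_1$ are integers; for $\nu_1\le3$ the word is S or SU.
Thus every $\lambda\in\Gamma_1\setminus\{\pm p_1\}$ has
$\omega_\lambda\ge2V_1>V_1+V_2$.

Consider the terms $x_\lambda\overline{x_{\lambda'}}$ of $c_{p_1+p_2}$ whose
order is at most $V_1+V_2$. If neither index lay in $\Gamma_1$, the order would
be at least $\sigma_2(p_1+p_2)>V_1+V_2$. So one index is $\pm p_1$. The other
has $\omega\le V_2$, and hence absolute value at most $V_2/\sigma_2=p_2$. The
only possibilities are $(p_1,-p_2)$ and $(p_2,-p_1)$. By \eqref{eq:pair},
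\[
 c_{p_1+p_2}=(-2\xi_{p_1}\xi_{p_2}+o(1))\,t^{V_1+V_2}.
\]
Therefore $L_*\le V_1+V_2$. For $J=2$ this is $h_2+1\le d-1$. For $J=3$ we have
$d=6$, and it is at most $4+2$. These bounds are within the table.
\end{proof}

\begin{proposition}\label{prop:small}
Let $2\le N\le13$. Unless $\Lambda$ is a five-term progression with center
$\alpha$,
\[
 \vol(E_\alpha)\le Cm^{-12.05}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:tiny}, it suffices to treat $E'$. Recall that $E'$ shrinks to $0$
and that $|\cc|\le C\eta|x|^2$ on it. If $d\ge9$, apply \eqref{eq:lct} with
$\tau=12.9<\ell_{10}$.

If $d\le8$, apply Lemma~\ref{lem:loj}. When $L=2$, the set $E'$ is empty for
large $m$. When $L>2$, every $x\in E'$ satisfies
\[
 |x|\le C\eta^{1/(L-2)},\qquad|\cc(x)|\le C\eta^{L/(L-2)}.
\]
Then \eqref{eq:linear} gives $\vol(E')\le C\eta^{\kappa_1}$ with
$\kappa_1=(2(d-s)L+2s)/(L-2)$:
\[
\begin{array}{c|cccccc}
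 (d,s)&(3,1)&(4,1)&(5,1)&(6,1)&(7,1)&(4,2)\\\hline
 L&3&4&6&10&16&3\\
 \kappa_1&14&13&25/2&51/4&97/7&16
\end{array}
\]
In the remaining cases, \eqref{eq:lct} gives every exponent below
$\kappa_2=\ell_NL/(L-2)$:
\[
\begin{array}{c|cccc}
 &d=5,\ s=2&d=6,\ s\ge2&d=7,\ s\ge2&d=8\\\hline
 \ell_N&\sqrt{60}-\frac12&\sqrt{84}-\frac12&\sqrt{112}-\frac12&23/2\\
 L&5&7&12&32\\
 \kappa_2&>12.07&>12.13&>12.09&>12.26
\end{array}
\]
All these exponents exceed $12.05$.
\end{proof}

\section{Arithmetic progressions}\label{sec:AP}

Let $\Lambda$ be a progression with $N\ge4$ terms. We may take
$\Gamma=\{-l,\ldots,k\}$ with $k+l=d$, and $\|P_a\|_\infty$ is the supremum of
$|\sum_\lambda x_\lambda z^\lambda|$ on $\TT$.

We use the Wiener--Hopf factorization as a change of variables. For small
$w=(u,v)$, with $A$ and $B$ as in Lemma~\ref{lem:mult}, define $x=x(w)$ by
\[
 \sum_{\lambda\in\Gamma}x_\lambda z^\lambda
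 =\frac{A(z)\overline{B(z)}}{1+\sum_ju_j\overline{v_j}}\qquad(z\in\TT).
\]
Then $x=(u,\overline v)+O(|w|^2)$. So this is a local diffeomorphism, with
$|x|\sim|w|$ and Jacobian of modulus $1+o(1)$ as $w\to0$. We regard $E$ and
$E'$ as sets of values of $w$. On $\TT$ we have $|A\overline B|=|AB|$, and
$\|AB\|_\infty^2-\|AB\|_2^2=M(b)+O(|b|^2)$. Hence
\begin{equation}\label{eq:WH}
 \|P_a\|_\infty^2-\|a\|_2^2=(1+o(1))\,M(b(w))\qquad(w\to0).
\end{equation}

In particular, $|b|\le C\eta\langle w\rangle^2$ on $E'$. By
Lemma~\ref{lem:mult}(ii), the shell $\rho/2\le\langle w\rangle\le\rho$ meets
$E'$ only if $\rho^{d-2}\le C\eta$, and the intersection has volume at most
\begin{equation}\label{eq:shell}
 C\rho^W\prod_{j=1}^d\min\{1,\eta\rho^{2-j}\}^2 .
\end{equation}

\begin{proposition}\label{prop:five}
If $k=l=2$, then
\[
 \vol(E)=\Bigl(2^{21}\int_{\{M(y)\le1\}}|y_4|^4\,dy+o(1)\Bigr)\eta^{12}.
\]
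\end{proposition}

\begin{proof}
By \eqref{eq:tiny} we may replace $E$ by $E'$. Here $W=12$, and the first three
factors in \eqref{eq:shell} give the bound $C\eta^6\rho^{12}$. Summing over
dyadic shells, for $\varepsilon>0$,
\begin{equation}\label{eq:core}
 \vol\bigl(E'\cap\{\langle w\rangle\le\varepsilon\sqrt\eta\}\bigr)
 \le C\varepsilon^{12}\eta^{12}.
\end{equation}
On $E'$ we also have $\langle w\rangle\le C\sqrt\eta$, and so $|b|\le C\eta^2$.
Write $b(w)=\eta^2y$ and $w=\Delta_{\sqrt\eta}\,w'$. Then $y$ stays in a fixed
ball, which we may take as large as we like, and
\[
 b(w')=(\eta^{3/2}y_1,\ \eta y_2,\ \eta^{1/2}y_3,\ y_4).
\]
If $|y_4|\le\varepsilon^4$, then $\langle w'\rangle\le C\varepsilon$ for large
$m$. By \eqref{eq:core}, this region contributes
$O(\varepsilon^{12}\eta^{12})$.

Suppose $|y_4|>\varepsilon^4$. The polynomial $1+\sum b_j(w')z^j$ converges to
$1+y_4z^4$, uniformly in $y$. The reciprocal roots of the limit are the
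vertices of a square inscribed in the circle of radius $|y_4|^{1/4}$. So, for
large $m$, each $y$ has six preimages, one for each way of assigning two
vertices to $A$.

For the two preimages that use opposite vertices, $u_1'$ and $v_1'$ tend to
$0$. Thus $|x|^2=o(\eta)$, and on $E'$ the quantity \eqref{eq:excess} is
$o(\eta^2)$. But $M(b)\ge\varepsilon^4\eta^2$, so by \eqref{eq:WH} these points
are not in $E'$.

For the four preimages that use adjacent vertices, both $|u_1'|^2$ and
$|v_1'|^2$ tend to $2|y_4|^{1/2}$. Hence $|x|^2\sim4\eta|y_4|^{1/2}$ and
$\log|x|^{-2}\sim\log m$. By \eqref{eq:excess} and \eqref{eq:WH}, membership in
$E'$ is equivalent to
\[
 M(y)<(4+o(1))|y_4|^{1/2}.
\]
By \eqref{eq:sylvester}, the complex Jacobian of $b$ is, up to sign, the
resultant of $A^*$ and $B^*$. On these four branches its modulus is asymptotic
to
\[
 |1+1|\,|1+i|\,|i+1|\,|i+i|\;\eta^2|y_4|=8\eta^2|y_4| .
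\]
Since $db=\eta^{16}dy$, each branch carries the volume element
$(1+o(1))\eta^{12}dy/(64|y_4|^2)$.

The set $\{M(y)^2<16|y_4|\}$ is bounded, and the set where equality holds is
null. Let $m\to\infty$, using dominated convergence, and then let
$\varepsilon\to0$. We obtain
\[
 \eta^{-12}\vol(E)\longrightarrow
 \frac1{16}\int_{\{M(y)^2<16|y_4|\}}\frac{dy}{|y_4|^2}.
\]

To evaluate the integral, write $y=t\zeta$ with $M(\zeta)=1$, so that
$dy=t^7\,dt\,d\varsigma(\zeta)$ for a finite measure $\varsigma$. The condition
becomes $t<16|\zeta_4|$, and the integral equals
$\frac{16^6}{6}\int|\zeta_4|^4\,d\varsigma$. Also
$\int_{\{M\le1\}}|y_4|^4\,dy=\frac1{12}\int|\zeta_4|^4\,d\varsigma$. The limit
is therefore $2\cdot16^5\int_{\{M\le1\}}|y_4|^4\,dy$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}
If $N=1$, then $p_m(\Lambda)=0$. If $N\ge14$, apply
Proposition~\ref{prop:large}. If $2\le N\le13$ and $\Lambda$ is not a five-term
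progression, then \eqref{eq:charts} and Proposition~\ref{prop:small} give
$p_m(\Lambda)\le Cm^{-12.05}$. Enlarging $C$ covers the small degrees.

Let $\Lambda$ be a five-term progression. The four noncentral terms in
\eqref{eq:charts} contribute $O(m^{-12.05})$. In the central term the density
tends to $24/\pi^4$, by Lemma~\ref{lem:local}(i). Proposition~\ref{prop:five}
now gives
\[
 p_m(\Lambda)=(\kappa+o(1))\,\eta^{12}.
\]
The body $\{M\le1\}$ is bounded and has interior, so $0<\kappa<\infty$. Since
$m^{-12.05}=o(\eta^{12})$, the theorem follows.
\end{proof}

\section{Proof of Theorem B}

\begin{proof}
Part (i) follows from \eqref{eq:holder} and \eqref{eq:flat} with
$\delta=N^{1/m}-1$.

For (ii), choose $\tau<\tau'<\ell_N$. On $E'$ we have $|\cc|\le C\eta$, so
\eqref{eq:lct} gives $\vol(E')\le C\eta^{\tau'}$. Since $\ell_N<14d$, the claim
follows from \eqref{eq:charts} and \eqref{eq:tiny}.

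For (iii) we use the notation of Section~\ref{sec:AP}. As $k+l=N-1$, we have
$W\ge\lfloor N^2/2\rfloor$, with equality when $|k-l|\le1$.

\smallskip
\noindent\textbf{Upper bound.}
Only $O(\log m)$ dyadic shells meet $E'$. After changing $\rho$ by a bounded
factor, we may write $\rho=\eta^\vartheta$ in \eqref{eq:shell} with
$\vartheta\ge1/(d-2)$. The exponent of $\eta$ is then
\[
 W\vartheta+2\sum_{j=1}^d\bigl(1+(2-j)\vartheta\bigr)_+ .
\]
This function is piecewise affine and increases for $\vartheta\ge1$. So its
minimum is attained at a point $\vartheta=1/(L-2)$ with $L\in\{3,\ldots,d\}$.
There it equals $(W+L(L-1))/(L-2)\ge t_N$. Thus
$\vol(E')\le C\eta^{t_N}\log m$. The term \eqref{eq:tiny} is negligible because
$t_N\le6d$.

\smallskip
\noindent\textbf{Lower bound.}
Take $|k-l|\le1$, and let $L$ attain the minimum defining $t_N$. Split the
$L$th roots of unity into two nonempty blocks of consecutive roots, of sizes at
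most $k$ and $l$. This gives a point $w_0$ with $AB=1-z^L$. It has $u_1\ne0$,
because the sum over a proper block is nonzero.

Fix a small neighborhood of $w_0$ on which $|u_1|$ is bounded below. By
Lemma~\ref{lem:mult}(i), for small $\rho$ the conditions $|b_j|\le\rho^{L-j}$,
$j<L$, cut out a subset of volume at least $C^{-1}\rho^{L(L-1)}$. Its image
under $\Delta_\rho$ has volume at least $C^{-1}\rho^{W+L(L-1)}$. On this image,
$|x|\asymp\rho$ and $|\cc|\asymp|b|\le C\rho^L$.

Choose $\rho=(c_0\eta)^{1/(L-2)}$ with a small constant $c_0$. By
Lemma~\ref{lem:local}(iii), the image lies in $E$. Hence
$p_m(\Lambda)\ge C^{-1}\eta^{t_N}$.
\end{proof}

\section{A six-term support}\label{sec:six}

A six-term progression has exponent $t_6=38/3$. The identity
\begin{equation}\label{eq:sparse}
 (1+z+z^2)(1-z+z^3-z^4)=1-z^6
\end{equation}
leads to a six-term support with a larger exceptional set.

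\begin{proposition}
Let $\Lambda=\{(j,m-j):j\in\{0,1,3,4,5,6\}\}$. Then
$p_m(\Lambda)\ge C^{-1}\eta^{25/2}$ for all large $m$.
\end{proposition}

\begin{proof}
Take $\alpha=(4,m-4)$ and $\Gamma=\{-4,-3,-1,0,1,2\}$. As in the proof of
\eqref{eq:linear}, the functions $c_1,c_2,c_3,c_4,x_1$ are coordinates near $0$.
We claim that $|\cc|\le C|x_1|^6$ on the surface $c_1=\cdots=c_4=0$.

By the symmetry $x_\lambda\mapsto e^{i\lambda\varphi}x_\lambda$, we may assume
$x_1=t>0$. Put $x_\lambda=t^{|\lambda|}y_\lambda$. Then $t^{-\beta}c_\beta$ is a
polynomial in $(t^2,y,\overline y)$. At $t=0$ it is the coefficient of $z^\beta$
in
\[
 (1+z+y_2z^2)(1+\overline{y_{-1}}z+\overline{y_{-3}}z^3+\overline{y_{-4}}z^4).
\]
At $t=0$ the equations for $\beta=1,\ldots,4$ are triangular, and their
solution is \eqref{eq:sparse}. By the implicit function theorem, the solution
for small $t$ differs from it by $O(t^2)$. Hence $c_5=O(t^7)$ and
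$c_6=O(t^6)$, as claimed.

The set where $\rho\le|x_1|\le2\rho$ and $|c_\beta|\le\rho^6$ for
$1\le\beta\le4$ has volume comparable to $\rho^{50}$. On it, $|x|\asymp\rho$
and $|\cc|\le C\rho^6$. Take $\rho=(c_0\eta)^{1/4}$ with $c_0$ small, and apply
Lemma~\ref{lem:local}(iii) and \eqref{eq:charts}.
\end{proof}

\end{document}
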